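\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\tr}{\operatorname{tr}}

\title{Subcriticality beyond Absolute Summability\\ in Disordered Quantum Spin Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the high-temperature phase of general quantum spin glasses. The interactions are independent and random, and they only need to be small in a \emph{square-summable} sense, modelled on Kolmogorov's three-series theorem. The condition does not involve the single-site potentials or the dimensions of the single-site Hilbert spaces, and no positive path integral is assumed. It implies that Gibbs states and their real-time correlations have a thermodynamic limit, that the limit is a KMS state, and that correlations decay in mean square, even when the interaction is not absolutely summable. When a $C^*$-dynamics exists, the limit is the only covariant KMS state. For nearest-neighbour models on $\mathbb{Z}^d$ this holds at temperatures of order $\sqrt d$ rather than $d$, and at such temperatures all KMS states agree with it outside a set of density zero. A first-moment version gives almost sure uniqueness among all KMS states for unbounded couplings.
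\end{abstract}

\section{Introduction}

Thermal equilibrium of an infinite quantum system is expressed by the Kubo--Martin--Schwinger (KMS) condition \cite{BR}. If $\tau$ is a strongly continuous group of automorphisms of a $C^*$-algebra, a state $\omega$ is \textbf{$(\beta,\tau)$-KMS} when $\omega(\mathfrak a\,\tau_{i\beta}\mathfrak b)=\omega(\mathfrak b\mathfrak a)$ for all analytic $\mathfrak a,\mathfrak b$. For a spin system on a countable set $\Gamma$, the algebra is the quasi-local algebra $\A_\Gamma$. The dynamics comes from single-site potentials $\Psi_x$ and multilocal potentials $\Phi_X$, where $X\Subset\Gamma$ and $|X|\geq2$. The \textbf{subcritical} regime is the range of high temperatures in which equilibrium is unique.

The standard criteria for subcriticality \cite[Prop. 6.2.45, Thm. 6.2.46]{BR}, \cite{FU} require
\begin{equation}\label{eq:l1}
\beta\,\sup_{x\in\Gamma}\sum_{X\ni x}e^{\lambda(|X|-1)}\|\Phi_X\|
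\end{equation}
to be small. Drago, Pettinari and van de Ven \cite{DPV}, improving on \cite{DPV0}, made this criterion independent of the single-site dimension. They need $\lambda>\log3$, and either $\Psi$ commutes with $\Phi$ or its size enters the bound. Recent work on quantum Gibbs samplers \cite{BLMT,Berg,BDP} also controls the interaction through sums of absolute values.

For spin glasses such as the random Heisenberg model of Bray and Moore \cite{BM}, conditions like \eqref{eq:l1} have three defects. First, they give the wrong scale: with $2d$ couplings of random sign at each site they ask for a temperature of order $d$, while the local field has size $\sqrt d$. Secondly, they exclude couplings which decay like $|x-y|^{-\alpha}$ with $d/2<\alpha\leq d$, as well as mean-field spin glasses. Finally, they exclude Gaussian couplings, for which the supremum in \eqref{eq:l1} is infinite.

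For classical spins these questions have a long history. The closest predecessor of this paper is the work of Fr\"ohlich and Zegarlinski \cite{FZ}, who proved weak uniqueness and mean-square decay of correlations for long-range Ising and $N$-vector spin glasses with $\alpha>d/2$. Uniqueness for unbounded random couplings is treated in \cite{DKP}. In the quantum case there are high-temperature results for transverse-field models \cite{LRRS,MW}, which have a positive path measure, and for the Sachdev--Ye--Kitaev model and other mean-field models \cite{Zl,GPSZ,SZ,CZZ}. We know of no earlier result for general non-commuting interactions on a general lattice and in arbitrary fields.

We assume throughout that the $\Phi_X$ are independent random self-adjoint operators and that the $\Psi_x$ are arbitrary. Set $V_X:=-\beta\Phi_X$, $v_X:=\|V_X\|$ and
\begin{equation}\label{eq:kappa}
\kappa_X:=\inf_{0<r\leq\infty}\Big\{\E\big[v_X^2\,1_{v_X\leq r}\big]+\big\|\E\big[V_X1_{v_X\leq r}\big]\big\|+\Prob(v_X>r)\Big\}\,.
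\end{equation}
The three terms mirror Kolmogorov's three series. One always has $\kappa_X\leq\beta^2\E\|\Phi_X\|^2+\beta\|\E\Phi_X\|$. If $\Phi_X$ has a symmetric law, then $\kappa_X=\E\min\{1,\beta^2\|\Phi_X\|^2\}$. For non-negative numbers $p=(p_X)$ and $\varepsilon>0$ we put
\[
\N_\varepsilon(p):=\sup_{x\in\Gamma}\sum_{X\ni x}\max\{|X|-1,\varepsilon^{-1}\}\,e^{\varepsilon(|X|-1)}p_X\,.
\]
If $\N_\varepsilon(p)<1$, the matrix $\mathsf c$ with zero diagonal and entries $\mathsf c_{xy}:=\sum_{X\ni x,y}e^{\varepsilon(|X|-1)}p_X$ has row sums at most $\N_\varepsilon(p)$. We then define
\begin{equation}\label{eq:G}
\G:=\sum_{n\geq0}\mathsf c^n\,,\qquad \G(S,T):=\sum_{x\in S,\,y\in T}\G_{xy}\,.
\end{equation}
Unless stated otherwise, $\G$ is built from $p=22\kappa$.

Let $\omega_\Lambda$ and $\tau^\Lambda$ be the Gibbs state and the dynamics in $\Lambda\Subset\Gamma$. We write $\omega^b_\Lambda$ for the equilibrium state with boundary condition $b$, which may be an arbitrary quantum environment in a KMS state, \textit{cf.} Section \ref{sec:bc}. Our first main result is the following.

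\begin{theorem}\label{th:main}
Assume that
\begin{equation}\label{eq:hyp}
\exists\,\varepsilon>0\mid\N_\varepsilon(\kappa)<\tfrac1{22}\,.
\end{equation}
Let $S,T\Subset\Gamma$, and let $A\in\A_S$, $B\in\A_T$ have norm at most one.
\begin{enumerate}[(i)]
\item For $\Lambda\supseteq S$ and non-random boundary conditions $b,b'$,
\[
\E\big|\omega_\Lambda^b(A)-\omega_\Lambda^{b'}(A)\big|^2\leq4e^{\varepsilon|S|}\,\G(S,\Gamma\setminus\Lambda)\,.
\]
There is a random state $\omega_\Phi$ on $\A_\Gamma$ such that $\omega^b_\Lambda(A)\to\omega_\Phi(A)$ in $L^2(\Prob)$ as $\Lambda\uparrow\Gamma$, uniformly in $b$.
\item For $\omega=\omega_\Phi$, and for $\omega=\omega_\Lambda$ with $\Lambda\supseteq S\cup T$,
\[
\E\big|\omega(AB)-\omega(A)\omega(B)\big|^2\leq4e^{\varepsilon|S|}\,\G(S,T)\,.
\]
\item For local $A_1,\dots,A_n$ the functions $\omega_\Lambda(\tau^\Lambda_{t_1}A_1\cdots\tau^\Lambda_{t_n}A_n)$ converge in probability, locally uniformly in the real times $t_j$. Almost surely, the limits are the correlation functions of a $\beta$-KMS state which extends $\omega_\Phi$ to a $W^*$-dynamical system.
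\end{enumerate}
\end{theorem}

Condition \eqref{eq:hyp} allows $\sum_{X\ni x}\|\Phi_X\|=\infty$ almost surely, which is why (iii) is phrased through correlation functions. To compare $\omega_\Phi$ with other KMS states we need a dynamics on $\A_\Gamma$, so we introduce the following assumption.

\medskip
\noindent\textbf{(D)} Almost surely, $\sum_{X\ni x}\|\Phi_X\|<\infty$ for every $x$, and $\tau^\Lambda$ converges strongly to a dynamics $\tau^\Gamma$ on $\A_\Gamma$.
\medskip

This involves no smallness, \textit{cf.} Remark \ref{rk:D}. A random KMS state will be called \textbf{covariant} if, whenever the interactions meeting a finite region are switched off, the resulting state is independent of those interactions. This is the property behind the metastates of Aizenman and Wehr \cite{AW}. The precise definition is in Section \ref{sec:cov}.

\begin{theorem}\label{th:kms}
Assume \eqref{eq:hyp} and (D).
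\begin{enumerate}[(i)]
\item $\omega_\Phi$ is a covariant $(\beta,\tau^\Gamma)$-KMS state, and every covariant $(\beta,\tau^\Gamma)$-KMS state equals $\omega_\Phi$ almost surely.
\item Suppose also that $\Gamma=\mathbb Z^d$, that $\Phi$ has bounded range, that $\sup_X\E\|\Phi_X\|<\infty$ and that $\N_\varepsilon(\kappa)<1/88$. Let $(A_x)_{x\in\mathbb Z^d}$ be non-random observables with $\|A_x\|\leq1$, each supported within a fixed distance of $x$. Then almost surely
\[
\lim_{L\to\infty}\ \sup_{\omega}\ \frac1{L^d}\sum_{|x|_\infty\leq L}\big|\omega(A_x)-\omega_\Phi(A_x)\big|^2=0\,,
\]
where the supremum is over \emph{all} $(\beta,\tau^\Gamma)$-KMS states.
\end{enumerate}
\end{theorem}

Under \eqref{eq:hyp} alone, the word ``covariant'' cannot be deleted from (i): there are counterexamples on trees, \textit{cf.} Remark \ref{rk:sharp}. Whether it can be deleted on $\mathbb Z^d$ is a question we do not settle. If we give up the cancellations, we obtain uniqueness without any qualification, still for arbitrarily heavy tails.

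\begin{theorem}\label{th:strong}
Assume (D) and set $\bar\kappa_X:=\E\min\{1,\beta\|\Phi_X\|\}$. If $\N_\varepsilon(\bar\kappa)<1/3$ for some $\varepsilon>0$, then almost surely there is exactly one $(\beta,\tau^\Gamma)$-KMS state.
\end{theorem}

For non-random interactions, Theorem \ref{th:strong} already contains both quantum uniqueness theorems of \cite{DPV}, with no restriction on $\Psi$, \textit{cf.} Section \ref{sec:compare}.

The proofs do not expand the partition function, since such an expansion would add up absolute values. We remove one interaction term at a time and Taylor expand the mean-square influence of the boundary to second order. This is Lindeberg's replacement method, which Crawford \cite{Cr} used to prove universality for quantum spin glasses. The main point is to estimate the influence \emph{uniformly over all Hamiltonians on the region already explored}. The removed term can then be absorbed into that Hamiltonian, whatever its size, and the recursion closes. It is solved site by site, in the manner of the Kirkwood--Salzburg equations used in \cite{BR,DPV}, and leads to a matrix of Dobrushin's type \cite{Dob}.

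The paper is organized as follows. Section \ref{sec:2} sets up the framework, proves the basic estimate and deduces Theorem \ref{th:main}. Section \ref{sec:3} contains the proofs of Theorems \ref{th:kms} and \ref{th:strong}, and compares the resulting subcritical temperatures with the known ones.

\section{Mean-square comparison of quantum equilibrium states}\label{sec:2}

\subsection{Quantum quasi-local algebra and Euclidean words}

Each $x\in\Gamma$ carries a finite-dimensional Hilbert space $\mathcal H_x$. We set $\A_\Lambda:=\mathcal B(\bigotimes_{x\in\Lambda}\mathcal H_x)$ for $\Lambda\Subset\Gamma$, and we take the $C^*$-direct limit for infinite regions. The Hamiltonian of $\Lambda$ is
\[
H_\Lambda:=\sum_{x\in\Lambda}\Psi_x+\sum_{X\subseteq\Lambda}\Phi_X\,.
\]
The $\Psi_x$ are non-random; random fields independent of $\Phi$ are covered by conditioning. The sets $X$ are called \textbf{bonds}. Several independent terms may share a support, in which case they count as different bonds. We denote by $\eta_\Lambda$ the Gibbs state of $\sum_{x\in\Lambda}\Psi_x$.

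Let $\omega$ be a state with faithful density matrix $\rho$. For $0\leq t_1\leq\dots\leq t_n\leq1$ put
\[
\omega[A_1(t_1)\cdots A_n(t_n)]:=\tr\big(\rho^{t_1}A_1\rho^{t_2-t_1}A_2\cdots A_n\rho^{1-t_n}\big)\,.
\]
For other times we first sort the factors by increasing time, keeping ties in the written order. We abbreviate $\hat A:=\int_0^1A(t)\,\mathrm dt$. A \textbf{word} $w$ is a formal product of factors $A(t)$ and $\hat A$. We write $\|w\|$ for the product of the norms of its operators, and we say that $w$ is supported in $E$ if all of them belong to $\A_E$.

For $V=V^*$, let $\omega^V$ be the state with density proportional to $e^{\log\rho+V}$. Set $Z_\omega(V):=\omega[e^{\hat V}]$, where the exponential stands for its power series. We use three standard facts.
\begin{enumerate}
\item[(W1)] $|\omega[w]|\leq\|w\|$ and $\omega[\hat A]=\omega(A)$.
\item[(W2)] $\omega^V[w]=\omega[we^{\hat V}]/Z_\omega(V)$ and $(\omega^V)^{V'}=\omega^{V+V'}$. Moreover
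\[
Z_\omega(V+V')=Z_\omega(V)\,Z_{\omega^V}(V')\,,\qquad\omega(V)\leq\log Z_\omega(V)\leq\|V\|\,.
\]
\item[(W3)] If $\omega$ is a product state, then $\omega[\,\cdot\,]$ factorizes over words supported in different factors.
\end{enumerate}
They follow from H\"older's inequality for Schatten norms, the Dyson series and the Peierls--Bogoliubov inequality.

The same facts hold for every $\beta$-KMS state of a $C^*$-dynamical system. There $\omega[\,\cdot\,]$ is defined by continuing the real-time correlation functions analytically, and $\omega^V$ is Araki's perturbed state, which is KMS for the dynamics perturbed by $-V/\beta$; see \cite{Ar1,Ar2}, \cite[Thm. 5.4.4, Cor. 5.4.5]{BR} and \cite[Thm. 5.1]{DJP}. For such states we only use words all of whose factors have the form $\hat A$. For these words the formula for $\omega^V[w]$ follows by differentiating the identity for $Z_\omega(V+V')$ in $V'$.

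By (W2), the states $\omega_u:=\omega^{uV}$ satisfy
\begin{equation}\label{eq:der}
\frac{\mathrm d}{\mathrm du}\omega_u[w]=\omega_u[w\hat V]-\omega_u[w]\,\omega_u[\hat V]\,.
\end{equation}
Together with (W1) this gives, for $v:=\|V\|$,
\begin{equation}\label{eq:crude}
\Big|\frac{\mathrm d}{\mathrm du}\omega_u[w]\Big|\leq2v\|w\|\,,\qquad
\Big|\frac{\mathrm d^2}{\mathrm du^2}\omega_u[w]\Big|\leq6v^2\|w\|\,.
\end{equation}

\subsection{Boundary conditions and the basic estimate}\label{sec:bc}

A \textbf{boundary condition} for $\Lambda\Subset\Gamma$ is a pair $b=(\varphi,\mathcal X)$. Here $\varphi$ is a $\beta$-KMS state for some dynamics on $\A_{\Gamma\setminus\Lambda}$, and $\mathcal X$ is a finite family of bonds meeting both $\Lambda$ and its complement. We define
\[
\omega_\Lambda^b:=(\eta_\Lambda\otimes\varphi)^V\,,\qquad V:=\sum_{X\subseteq\Lambda}V_X+\sum_{X\in\mathcal X}V_X\,.
\]
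If $\mathcal X=\varnothing$, this restricts to $\omega_\Lambda$ on $\A_\Lambda$. If $\Lambda'\supseteq\Lambda$ and we condition on the bonds not meeting $\Lambda$, then $\omega_{\Lambda'}$ is also of this form. In that case we work in $\A_{\Lambda'}$, and all words are allowed.

Influence of the boundary and decay of correlations can be treated together. We fix $\Lambda$ and consider two cases, each consisting of a set $\partial$ and a random functional $\Delta$ on words:
\begin{align*}
\text{(I)}\quad&\partial:=\Gamma\setminus\Lambda\,,&\Delta[w]&:=\omega^b_\Lambda[w]-\omega^{b'}_\Lambda[w]\,;\\
\text{(II)}\quad&\partial:=T\subseteq\Lambda\,,&\Delta[w]&:=\omega_\Lambda[wz]-\omega_\Lambda[w]\,\omega_\Lambda[z]\,.
\end{align*}
In (I), $b$ and $b'$ are non-random. In (II), $z$ is a non-random word supported in $T$ with $\|z\|\leq1$. In both cases $|\Delta[w]|\leq2\|w\|$, and only finitely many bonds occur. Until the end of Section \ref{sec:explore}, ``bond'' means one of these.

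\begin{proposition}\label{pr:main}
Assume \eqref{eq:hyp}. In both cases, every non-random word $w$ supported in $S\subseteq\Lambda$ satisfies
\[
\E|\Delta[w]|^2\leq4e^{\varepsilon|S|}\,\|w\|^2\,\G(S,\partial)\,.
\]
\end{proposition}

\subsection{Removal of one bond}

Let $\R$ be a set of bonds and let $U=U^*\in\A_{\Lambda\setminus\partial}$. We denote by $\Delta_{\R,U}$ the functional $\Delta$ computed after deleting the bonds in $\R$ and perturbing the states by $U$. For $E\subseteq\Lambda\setminus\partial$ we set
\begin{equation}\label{eq:m}
m(\R,E):=\sup_{U,w}\ \E\big|\Delta_{\R,U}[w]\big|^2\,.
\end{equation}
The supremum runs over all non-random $U=U^*\in\A_E$, \emph{with no bound on $\|U\|$}, and over all non-random words supported in $E$ with $\|w\|\leq1$. If $E$ meets $\partial$ we put $m(\R,E):=4$. Thus $0\leq m\leq4$.

Suppose that $E\subseteq\Lambda\setminus\partial$ and that $\R$ contains all bonds meeting $E$. Then the states involved are products of $\eta_E^U$ with states on the complement of $E$, and (W3) gives
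\begin{equation}\label{eq:zero}
m(\R,E)=0\,.
\end{equation}

\begin{lemma}\label{le:bond}
Let $X\notin\R$ be a bond and $\R':=\R\cup\{X\}$. With $p_X=22\kappa_X$,
\begin{equation}\label{eq:bond}
m(\R,E)\leq m(\R',E)+p_X\,m(\R',E\cup X)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $E\cap\partial=\varnothing$. Fix $U$ and $w$ as in \eqref{eq:m}, and put $M^2:=m(\R',E\cup X)$. Let $V=V^*\in\A_X$ be non-random, with $v:=\|V\|$. Let $\Delta_u$ be obtained from $\Delta_{\R,U}$ by giving $V_X$ the value $uV$. Dots denote derivatives in $u$, and $\|\cdot\|_2$ is the $L^2$-norm with respect to the remaining bonds. We claim that, for all $u$,
\begin{equation}\label{eq:three}
\|\Delta_u[w]\|_2\leq M\,,\qquad\|\dot\Delta_u[w]\|_2\leq3vM\,,\qquad\|\ddot\Delta_u[w]\|_2\leq13v^2M\,.
\end{equation}

Suppose first that $X\cap\partial=\varnothing$. Then $\Delta_u=\Delta_{\R',U+uV}$ with $U+uV\in\A_{E\cup X}$. By the definition of $m$,
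\begin{equation}\label{eq:key}
\|\Delta_u[w']\|_2\leq M\|w'\|
\end{equation}
for every word $w'$ supported in $E\cup X$. In case (I), let $\omega_u,\omega'_u$ be the two states being compared. In case (II), let both symbols denote the one state involved. In either case \eqref{eq:der} yields
\begin{equation}\label{eq:Dder}
\dot\Delta_u[w']=\Delta_u[w'\hat V]-\omega_u[w']\,\Delta_u[\hat V]-\omega'_u[\hat V]\,\Delta_u[w']\,.
\end{equation}
The coefficients are random, but (W1) bounds them pointwise. Hence \eqref{eq:key} gives $\|\dot\Delta_u[w']\|_2\leq3vM\|w'\|$ for the same words. Now differentiate \eqref{eq:Dder} with $w'=w$. The three terms in which the derivative falls on $\Delta_u$ are each at most $3v^2M$ in norm. By \eqref{eq:crude}, the two terms in which it falls on a coefficient are each at most $2v^2M$. This proves \eqref{eq:three}.

If $X$ meets $\partial$, then $M=2$. In case (II), identity \eqref{eq:Dder} still holds and \eqref{eq:key} is trivial, so the same argument applies. In case (I) the bond may be present in only one of the two states. Here \eqref{eq:crude} gives $|\dot\Delta_u[w]|\leq4v$ and $|\ddot\Delta_u[w]|\leq12v^2$, which again implies \eqref{eq:three}.

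Let $\gamma(V):=\|\Delta_1[w]\|_2^2$. By \eqref{eq:three}, the second derivative of $u\mapsto\|\Delta_u[w]\|_2^2$ is at most $2(9+13)v^2M^2$. Therefore
\[
\gamma(V)\leq\gamma(0)+\ell(V)+22v^2M^2\,,\qquad\text{and also}\qquad\gamma(V)\leq M^2\,,
\]
where $\ell(V):=2\operatorname{Re}\E\big[\overline{\Delta_0[w]}\,\dot\Delta_0[w]\big]$. By \eqref{eq:der}, $\ell$ is a non-random real-linear functional of $V$, and $|\ell(V)|\leq6vM^2$ by \eqref{eq:three}.

Since $V_X$ is independent of the other bonds, $\E|\Delta_{\R,U}[w]|^2=\E\gamma(V_X)$. We use the first bound on $\{v_X\leq r\}$ and the second on its complement:
\[
\E\gamma(V_X)\leq\gamma(0)+M^2\Big(6\big\|\E[V_X1_{v_X\leq r}]\big\|+22\,\E[v_X^21_{v_X\leq r}]+\Prob(v_X>r)\Big)\,.
\]
As $\gamma(0)\leq m(\R',E)$, it remains to optimize over $r$ and take the supremum over $U$ and $w$.
\end{proof}

\subsection{Solution of the recursion}\label{sec:explore}

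Proposition \ref{pr:main} follows from Lemma \ref{le:bond} and the next lemma, applied with $m_*=4$.

\begin{lemma}\label{le:explore}
Let $\N_\varepsilon(p)<1$ and build $\G$ from $p$. Suppose that a function $m$ with values in $[0,m_*]$ satisfies \eqref{eq:zero} and \eqref{eq:bond}. Then $m(\varnothing,S)\leq m_*e^{\varepsilon|S|}\G(S,\partial)$.
\end{lemma}

\begin{proof}
Put $g_x:=\G(\{x\},\partial)$ and $g(S):=\sum_{x\in S}g_x$. Then $g=1_\partial+\mathsf cg$. In particular $g\geq\mathsf cg$, and $g\geq1$ on $\partial$.

For $D\subseteq\Lambda\setminus\partial$, let $\R_D$ be the set of bonds meeting $D$. We prove that
\begin{equation}\label{eq:ind}
m(\R_D,D\cup S)\leq m_*e^{\varepsilon|S|}g(S)\qquad\text{whenever }S\cap D=\varnothing\,,
\end{equation}
by downward induction on $D$. The lemma is the case $D=\varnothing$. If $S$ meets $\partial$, then \eqref{eq:ind} is trivial, and if $S=\varnothing$ it is \eqref{eq:zero}. This covers $D=\Lambda\setminus\partial$.

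Otherwise choose $x\in S$, and apply \eqref{eq:bond} successively to the bonds which contain $x$ and do not meet $D$. Writing $D':=D\cup\{x\}$, we get
\[
m(\R_D,D\cup S)\leq\sum_{\mathcal B}\Big(\prod_{X\in\mathcal B}p_X\Big)\,m(\R_{D'},D'\cup S_{\mathcal B})\,,\qquad
S_{\mathcal B}:=\Big(S\cup\bigcup_{X\in\mathcal B}X\Big)\setminus\{x\}\,,
\]
where $\mathcal B$ runs over all sets of such bonds. We have
\[
|S_{\mathcal B}|\leq|S|-1+\sum_{X\in\mathcal B}(|X|-1)\,,\qquad
g(S_{\mathcal B})\leq g(S\setminus\{x\})+\sum_{X\in\mathcal B}g(X\setminus\{x\})\,.
\]
Let $\tilde p_X:=e^{\varepsilon(|X|-1)}p_X$. By the induction hypothesis, the sum over $\mathcal B$ is at most
\[
m_*e^{\varepsilon(|S|-1)}\prod_{X\ni x}(1+\tilde p_X)\,\Big(g(S\setminus\{x\})+\sum_{X\ni x}\tilde p_X\,g(X\setminus\{x\})\Big)\,.
\]
The product is at most $e^\varepsilon$, because $\sum_{X\ni x}\tilde p_X\leq\varepsilon\N_\varepsilon(p)\leq\varepsilon$. The last sum is at most $(\mathsf cg)_x\leq g_x$. This proves \eqref{eq:ind}.
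\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\paragraph{Parts (i) and (ii).}
The inequality in (i) is case (I) of Proposition \ref{pr:main} with $w=\hat A$. The rows of $\G$ are summable, so $\G(S,\Gamma\setminus\Lambda)\to0$ as $\Lambda\uparrow\Gamma$.

For $\Lambda'\supseteq\Lambda$, condition on the bonds not meeting $\Lambda$ and apply the proposition. This gives
\begin{equation}\label{eq:cauchy}
\E\big|\omega_{\Lambda'}[w]-\omega_\Lambda[w]\big|^2\leq4e^{\varepsilon|S|}\|w\|^2\,\G(S,\Gamma\setminus\Lambda)
\end{equation}
for every word supported in $S$. So $\omega_\Lambda(A)$ is Cauchy in $L^2(\Prob)$. Along a subsequence it converges almost surely for all $A$ in a countable dense set. This defines the state $\omega_\Phi$ and proves (i).

Part (ii) for $\omega_\Lambda$ is case (II) with $w=A(0)$ and $z=B(0)$. For $\omega_\Phi$ it follows by letting $\Lambda\uparrow\Gamma$.

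\paragraph{Part (iii).}
We pass from imaginary to real times, following the Green's function approach of \cite[Sec. 6.3.4]{BR}. We may take the $A_j$ self-adjoint and of norm at most one.

\textit{Step 1: smeared observables.} The function
\[
F_\Lambda(z):=\omega_\Lambda(\tau^\Lambda_{z_1}A_1\cdots\tau^\Lambda_{z_n}A_n)
\]
is holomorphic, and H\"older's inequality bounds it by one on the tube $0<\operatorname{Im}z_1<\dots<\operatorname{Im}z_n<\beta$. At purely imaginary points it is the value of a word, so it converges in $L^2(\Prob)$ by \eqref{eq:cauchy}. By Vitali's theorem for Hilbert-space-valued functions, it converges in $L^2(\Prob)$ at every point of the tube.

Let $A^\delta:=\int\tau^\Lambda_t(A)f_\delta(t)\,\mathrm dt$, where $f_\delta$ is the centred Gaussian density of variance $\delta$. After a shift of contours, the correlation function of $A_1^{\delta_1},\dots,A_n^{\delta_n}$ is an integral of $F_\Lambda$ over a fixed plane inside the tube, against Gaussians. It therefore converges in probability, locally uniformly in the times.

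\textit{Step 2: tightness.} Let $A=A^*\in\A_S$ with $\|A\|\leq1$, and let $\mu_\Lambda$ be the positive measure with $\omega_\Lambda(A\tau_t^\Lambda A)=\int e^{it\xi}\,\mathrm d\mu_\Lambda(\xi)$. Then
\[
c_\Lambda:=\omega_\Lambda([A,[H_\Lambda,A]])=\int\xi(1-e^{-\beta\xi})\,\mathrm d\mu_\Lambda(\xi)\geq0\,.
\]
We show that $c_\Lambda$ is bounded in probability, uniformly in $\Lambda$. Choose $r_X$ so that the expression in \eqref{eq:kappa} is at most $2\kappa_X$. Let $\mathcal E_K$ be the event $\sum_{X\cap S\neq\varnothing}v_X1_{v_X>r_X}\leq K$. By Borel--Cantelli this sum has finitely many non-zero terms, so $\Prob(\mathcal E_K)\to1$ as $K\to\infty$.

Only bonds meeting $S$ contribute to $c_\Lambda$. Fix one, and set $O_X:=[A,[V_X,A]]$, so that $\|O_X\|\leq4v_X$. Let $\omega^\circ$ be the Gibbs state with this bond deleted. By \eqref{eq:crude}, $|\omega_\Lambda(O_X)-\omega^\circ(O_X)|\leq8v_X^2$. On $\{v_X\leq r_X\}$ the event $\mathcal E_K$ depends only on the other bonds, and so does $\omega^\circ$. Hence
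\[
\big|\E\big[1_{\mathcal E_K}1_{v_X\leq r_X}\,\omega_\Lambda(O_X)\big]\big|\leq16\kappa_X\,.
\]
On $\mathcal E_K$ the bonds with $v_X>r_X$ contribute at most $4K/\beta$ to $c_\Lambda$, and the single-site terms contribute a constant. Thus $\sup_\Lambda\E[1_{\mathcal E_K}c_\Lambda]<\infty$, as claimed.

Since $\xi(1-e^{-\beta\xi})$ is non-negative and tends to infinity as $|\xi|\to\infty$, it follows that
\begin{equation}\label{eq:tight}
\omega_\Lambda\big((A-A^\delta)^2\big)=\int(1-e^{-\delta\xi^2/2})^2\,\mathrm d\mu_\Lambda(\xi)\longrightarrow0\qquad(\delta\to0)
\end{equation}
in probability, uniformly in $\Lambda$.

\textit{Step 3: removing the smearing.} Let $\rho$ be the density matrix of $\omega_\Lambda$. We have
\[
\|\rho^{-1/2}A^\delta\rho^{1/2}\|\leq e^{\beta^2/8\delta}\,,\qquad
\|CC'\rho^{1/2}\|_{\rm HS}\leq\|C\rho^{1/2}\|_{\rm HS}\,\|\rho^{-1/2}C'\rho^{1/2}\|\,.
\]
Replace $A_j$ by $A_j^{\delta_j}$ for $j=n,n-1,\dots,1$ in turn. For all real times, the $j$-th replacement changes the correlation function by at most
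\[
\omega_\Lambda\big((A_j-A_j^{\delta_j})^2\big)^{1/2}\prod_{k>j}e^{\beta^2/8\delta_k}\,.
\]
Choose $\delta_n$ first, then $\delta_{n-1}$, and so on. By \eqref{eq:tight} the total error is arbitrarily small in probability, uniformly in $\Lambda$. Together with Step 1, this proves the convergence.

\textit{Step 4: reconstruction.} Along a subsequence, the correlation functions of a countable dense $*$-algebra of local observables converge almost surely and locally uniformly. The limits define a positive functional on the $*$-algebra generated by copies $A^{(t)}$, $t\in\mathbb R$, of these observables. In its GNS representation $A^{(t)}$ has norm at most $\|A\|$. The functional is invariant under shifts of $t$ and continuous in the times. It also satisfies the KMS condition, which is preserved by bounded locally uniform limits. The shifts therefore extend to a $W^*$-dynamics on the generated von Neumann algebra, and the cyclic vector is $\beta$-KMS. On the copy at $t=0$ it restricts to $\omega_\Phi$. \qed

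\section{Consequences of the comparison estimate}\label{sec:3}

\subsection{Uniqueness of the covariant KMS state}\label{sec:cov}

\begin{remark}\label{rk:D}
Assumption (D) holds, for arbitrary $\Psi$, as soon as \eqref{eq:l1} is finite for some $\lambda>0$. Indeed, in the interaction picture the Dyson series of $\tau^\Lambda$ converges term by term and is dominated, for small times, as in \cite[Sec. 2.2]{DPV}. The group property then gives all times. It also holds for Gaussian nearest-neighbour couplings on $\mathbb Z^d$. In a box of side $L$ these are almost surely $O(\sqrt{\log L})$, so the Lieb--Robinson bound, in the form which ignores single-site terms \cite{NS}, still gives convergence.
\end{remark}

Assume (D), and let $\omega$ be a $(\beta,\tau^\Gamma)$-KMS state. The series $W_\Lambda:=\sum_{X\cap\Lambda\neq\varnothing}V_X$ converges in norm. The state $\omega^{-W_\Lambda}$ is KMS for the dynamics without the bonds meeting $\Lambda$. That dynamics is a product, and its factor on the matrix algebra $\A_\Lambda$ has $\eta_\Lambda$ as its only KMS state. We thus recover the Gibbs condition \cite[Sec. 6.2.2]{BR}:
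\begin{equation}\label{eq:gibbs}
\omega=(\eta_\Lambda\otimes\varphi_\Lambda)^{W_\Lambda}\,,
\end{equation}
with $\varphi_\Lambda$ a KMS state on $\A_{\Gamma\setminus\Lambda}$. By \eqref{eq:crude}, $\omega$ is the norm limit of the states $\omega^b_\Lambda$ with $b=(\varphi_\Lambda,\mathcal X)$, as $\mathcal X$ exhausts the bonds crossing the boundary of $\Lambda$.

A random KMS state $\omega$ may be defined on any probability space carrying $\Phi$. It is \textbf{covariant} if, for every $\Lambda\Subset\Gamma$, the state $\varphi_\Lambda$ is independent of $(\Phi_X)_{X\cap\Lambda\neq\varnothing}$. Perturbed states depend measurably on the unperturbed one. Indeed, by Araki's variational formula $\log Z_\varphi(V)$ is upper semicontinuous in $\varphi$, and $\varphi^V(A)$ is one of its derivatives.

\begin{proof}[Proof of Theorem \ref{th:kms}(i)]
Let $\omega$ be covariant. Condition on $\varphi_\Lambda$, apply Theorem \ref{th:main}(i) to $(\varphi_\Lambda,\mathcal X)$ and to the free boundary condition, and let $\mathcal X$ increase. For $A\in\A_S$ with $\|A\|\leq1$ we obtain
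\[
\E|\omega(A)-\omega_\Lambda(A)|^2\leq4e^{\varepsilon|S|}\,\G(S,\Gamma\setminus\Lambda)\,.
\]
Letting $\Lambda\uparrow\Gamma$ shows that $\omega=\omega_\Phi$ almost surely.

Conversely, $\omega_{\Lambda_n}\to\omega_\Phi$ almost surely along a non-random sequence $\Lambda_n\uparrow\Gamma$. By (D) the real-time correlation functions converge to those of $(\omega_\Phi,\tau^\Gamma)$, so $\omega_\Phi$ is KMS \cite[Prop. 6.2.15]{BR}. Their analytic continuations are uniformly bounded and are determined by their real boundary values, so they converge as well. By (W2), $\omega_\Phi^{-W_\Lambda}$ is then the limit of $\eta_\Lambda\otimes\omega_{\Lambda_n\setminus\Lambda}$. These states depend only on bonds not meeting $\Lambda$, so $\omega_\Phi$ is covariant.
\end{proof}

\subsection{Macroscopic uniqueness of all KMS states}

A general KMS state may be correlated with the disorder, so Proposition \ref{pr:main} does not apply to it directly. We use instead the familiar device of coupling two replicas through their overlap.

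\begin{proof}[Proof of Theorem \ref{th:kms}(ii)]
We may assume $A_x=A_x^*$. Let $\Lambda$ be a cube of side $2L+O(1)$ containing the supports of all $A_x$ with $|x|_\infty\leq L$. Set
\[
\mathsf R:=\sum_{|x|_\infty\leq L}A_x\otimes A_x\,,\qquad\psi(\lambda):=\log Z_{\omega_\Lambda\otimes\omega_\Lambda}(\lambda\mathsf R)\,.
\]
The state $(\omega_\Lambda\otimes\omega_\Lambda)^{\lambda\mathsf R}$ is the Gibbs state of a system with single-site spaces $\mathcal H_x\otimes\mathcal H_x$. Its bonds are the terms $V_X\otimes1+1\otimes V_X$ and the non-random terms $\lambda A_x\otimes A_x$. Doubling $r$ in \eqref{eq:kappa} shows that the former have parameters at most $4\kappa_X$. Since $4\N_\varepsilon(\kappa)<1/22$, this system satisfies \eqref{eq:hyp} uniformly for $|\lambda|\leq\lambda_0$, with some $\lambda_0>0$.

The range is bounded, so the corresponding matrix $\G$ decays exponentially. Now $\psi''(\lambda)$ is the sum over $x,y$ of the covariances of the words $\widehat{A_x\otimes A_x}$ and $\widehat{A_y\otimes A_y}$. Case (II) of Proposition \ref{pr:main} and the Cauchy--Schwarz inequality give
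\[
0\leq\E\,\psi''(\lambda)\leq CL^d\qquad(|\lambda|\leq\lambda_0)\,.
\]

Let $\Sigma$ be the sum of $v_X$ over the bonds crossing the boundary of $\Lambda$, so that $\E\Sigma\leq CL^{d-1}$. Let $\omega,\omega'$ be any two KMS states. By \eqref{eq:gibbs}, $\omega\otimes\omega'=\nu^W$ with $\|W\|\leq2\Sigma$, where $\nu$ is the product of $\omega_\Lambda\otimes\omega_\Lambda$ and an exterior state. By (W2) and (W3),
\[
\lambda\,(\omega\otimes\omega')(\mathsf R)\leq\log Z_\nu(W+\lambda\mathsf R)-\log Z_\nu(W)\leq\psi(\lambda)+4\Sigma\,.
\]
We use this for $\lambda=\pm L^{-1/2}$ and $L$ large. Since $\psi(0)=0$ and $\psi$ is convex,
\[
\big|(\omega\otimes\omega')(\mathsf R)-\psi'(0)\big|\leq Y_L:=4L^{1/2}\,\Sigma+\int_{-L^{-1/2}}^{L^{-1/2}}\psi''(\lambda)\,\mathrm d\lambda\,.
\]
The random variable $Y_L$ does not depend on $\omega,\omega'$, and $\E Y_L\leq CL^{d-1/2}$. Expanding the square, we find
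\[
\sum_{|x|_\infty\leq L}|\omega(A_x)-\omega'(A_x)|^2=(\omega\otimes\omega-2\,\omega\otimes\omega'+\omega'\otimes\omega')(\mathsf R)\leq4Y_L\,.
\]
By Borel--Cantelli, $L^{-d}Y_L\to0$ almost surely along $L=k^3$. The left-hand side increases with $L$, so the claim follows for all $L$ by taking $\omega'=\omega_\Phi$.
\end{proof}

\subsection{Uniqueness among all KMS states}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Fix $\Lambda$ and a finite family $\mathcal X_0$ of bonds crossing its boundary. We work in case (I), but replace \eqref{eq:m} by
\[
m(\R,E):=\sup_{U,w}\ \E\,\sup_{b,b'}\big|\Delta_{\R,U}[w]\big|\,.
\]
The inner supremum is over all boundary conditions with $\mathcal X\subseteq\mathcal X_0$. By \eqref{eq:crude} it is a Lipschitz function of finitely many couplings, hence measurable. We put $m(\R,E):=2$ if $E$ meets $\partial$. Property \eqref{eq:zero} is unchanged.

In the proof of Lemma \ref{le:bond}, replace $\|\cdot\|_2$ by $\E\sup_{b,b'}|\cdot|$ and set $M:=m(\R',E\cup X)$. The first two bounds in \eqref{eq:three} keep their proofs. For every fixed value $V$ of $V_X$ they give
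\[
\E\sup_{b,b'}|\Delta_1[w]|\leq\min\{M,\ m(\R',E)+3vM\}\leq m(\R',E)+3\min\{1,v\}M\,.
\]
Averaging over $V_X$ yields \eqref{eq:bond} with $p_X=3\bar\kappa_X$.

Now apply Lemma \ref{le:explore}, with $\G$ built from $3\bar\kappa$, and let $\mathcal X_0$ increase. By monotone convergence, for $A\in\A_S$ with $\|A\|\leq1$,
\[
\E\sup_{b,b'}\big|\omega^b_\Lambda(A)-\omega_\Lambda^{b'}(A)\big|\leq2e^{\varepsilon|S|}\,\G(S,\Gamma\setminus\Lambda)\,.
\]
By \eqref{eq:gibbs}, this supremum bounds $|\omega(A)-\omega'(A)|$ for every pair of KMS states. Letting $\Lambda\uparrow\Gamma$ and using a countable dense set of observables gives almost sure uniqueness. Existence follows from (D) by weak$^*$ compactness.
\end{proof}

\subsection{Comparison of the subcritical inverse temperatures}\label{sec:compare}

We begin with non-random interactions. Each of the two quantum uniqueness criteria of \cite{DPV} implies, for some $\zeta>0$,
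\[
\beta\sup_x\sum_{X\ni x}(3e^\zeta)^{|X|-1}\|\Phi_X\|<\frac\zeta{12}\,.
\]
Since $ne^n\leq(3e^\zeta)^n/(e\zeta)$, this gives $\N_1(\bar\kappa)<1/(12e)$. So Theorem \ref{th:strong} applies, and it makes no demand on $\Psi$. For pair interactions it requires $\beta\sup_x\sum_y\|\Phi_{\{x,y\}}\|<1/(3e)\approx0.12$. The corresponding value in \cite{DPV} is about $0.0065$.

For spin glasses the gain is in the order of magnitude. In the next three examples
\[
\Phi_{\{x,y\}}=a_{xy}J_{xy}h_{xy}\,,
\]
where the $J_{xy}$ are independent with mean zero and variance one, and the $h_{xy}$ are arbitrary self-adjoint operators of norm at most one. One may take $h_{xy}=S_x\cdot S_y/j(j+1)$ for any spin $j$, in any external fields. With $\varepsilon=1$, condition \eqref{eq:hyp} follows from
\begin{equation}\label{eq:pair}
\theta:=22e\,\beta^2\sup_x\sum_ya_{xy}^2<1\,.
\end{equation}

\begin{example}[Edwards--Anderson models]
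Let $a_{xy}=1$ on the edges of $\mathbb Z^d$, and let the $J_{xy}$ be bounded or Gaussian. Theorems \ref{th:main} and \ref{th:kms}(i) apply for $\beta\leq1/(11\sqrt d)$, with exponential decay of correlations. Theorem \ref{th:kms}(ii) applies for $\beta\leq1/(22\sqrt d)$. Condition \eqref{eq:l1} needs $\beta=O(1/d)$ for $J_{xy}=\pm1$, and it fails at every $\beta>0$ in the Gaussian case.
\end{example}

\begin{example}[Long-range spin glasses]
Let $a_{xy}=|x-y|^{-\alpha}$ on $\mathbb Z^d$ with $\alpha>d/2$. Then \eqref{eq:pair} holds for small $\beta$. A path of $n$ steps from $x$ to $y$ has a step of length at least $|x-y|/n$, so
\[
(\mathsf c^n)_{xy}\leq Cn^{1+2\alpha}\theta^{n-1}|x-y|^{-2\alpha}\,.
\]
Theorem \ref{th:main} therefore gives an infinite-volume KMS system, with mean-square correlations of order at most $|x-y|^{-2\alpha}$. This is the quantum counterpart of the high-temperature theorem of \cite{FZ}.
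\end{example}

\begin{example}[Mean-field spin glasses]
Let $|\Gamma|=N$ and $a_{xy}=N^{-1/2}$. For $\beta\leq1/8$ and single-site observables of norm at most one,
\[
\sum_y\E\big|\omega_\Gamma(A_xB_y)-\omega_\Gamma(A_x)\,\omega_\Gamma(B_y)\big|^2\leq\frac{4e}{1-\theta}\,.
\]
Thus the spin-glass susceptibility is bounded uniformly in $N$, in the spin and in the fields. This includes the Heisenberg spin glass of \cite{BM}. For centred $k$-body terms, the choice $\varepsilon=1/(k-1)$ gives the condition
\[
22e\,(k-1)\,\beta^2\sup_x\sum_{X\ni x}\E\|\Phi_X\|^2<1\,.
\]
The truncation in \eqref{eq:kappa} also admits diluted models and symmetric couplings of infinite variance.
\end{example}

\begin{remark}\label{rk:sharp}
The scale of \eqref{eq:pair} is optimal. The last example contains the classical Sherrington--Kirkpatrick model, which has spin-glass order for $\beta>1$, and this order survives a weak transverse field \cite{LMRW}.

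Covariance is needed in Theorem \ref{th:kms}(i). On the regular tree of degree $D$, take $\Psi=0$ and $\Phi_{\{x,y\}}=\pm\sigma^3_x\sigma^3_y$ with independent fair signs. Flipping suitable spins maps this model to the Ising ferromagnet, which has several KMS states when $(D-1)\tanh\beta>1$. For large $D$ this is compatible with $22eD\beta^2<1$.
\end{remark}

\subsection{Common subcritical region for quantum and classical systems}

Proposition \ref{pr:main} uses only (W1)--(W3). These hold for classical spins with bounded potentials, where a word is an ordinary product of functions. So the proposition, and with it Theorem \ref{th:main}(i)--(ii), holds for classical systems with the same constants.

Let $\phi_X$ be independent classical potentials, and let $\Phi_X=Q(\phi_X)$ for a contractive linear quantization map $Q$ as in \cite{DPV0,DPV}. For both systems,
\[
\kappa_X\leq k_X:=\beta^2\E\|\phi_X\|_\infty^2+\beta\|\E\phi_X\|_\infty\,.
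\]
The single condition $\N_\varepsilon(k)<1/22$ therefore gives boundary independence and decay of correlations for the classical spin glass and for all its quantizations, whatever the single-site potentials.

\end{document}
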